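\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Homological Connectivity of Random $k$-Fold Covers\\ in Domains with Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the $k$-fold cover generated by a Poisson sample from a smooth bounded domain in $\R^d$, $d\ge3$. We determine the radius at which its homology, and its homotopy type, settle to those of the domain, and we prove Poisson and Gumbel limits with explicit constants. The results are new already for $k=1$, that is, for the random \v{C}ech complex, where only the leading term of the threshold was known. The boundary changes the nature of the transition. The thresholds for all positive degrees share their first two terms and are separated by a term of order $\log\log\log n$, and the homotopy type is recovered well before the domain is covered.
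\end{abstract}

\section{Introduction}

Let $\cP\subset\R^d$ be a finite set, and write $d^{(k)}_{\cP}(x)$ for the distance from $x$ to its $k$-th nearest point in $\cP$. The sub-level sets of this function are the $k$-fold covers
\[
B_r^{(k)}(\cP):=\{x\in\R^d: |B_r(x)\cap\cP|\ge k\},
\]
where $B_r(x)$ denotes a closed ball. For $k=1$ the cover is a union of balls, and is homotopy equivalent to the \v{C}ech complex. Suppose that $\cP$ is a Poisson sample of intensity $n$ from a space $M$. As $r$ grows, cycles appear and disappear, until the homology of the cover becomes that of $M$ and stays so. This is the threshold for \emph{homological connectivity}. Our goal is to locate it exactly when $M$ is a domain with boundary.

Reani and Bobrowski \cite{RB} developed a Morse theory for $d^{(k)}_{\cP}$, with homological connectivity as a main motivation, and applied it to $k$-fold coverage in \cite{RB2}. For $k=1$ the problem is well understood when there is no boundary. Let $\omega_d$ be the volume of the unit ball. After the bounds in \cite{BW,BO}, Bobrowski \cite{B} proved that on the flat torus the threshold for $H_p$ is $n\omega_dr^d=\log n+(p-1)\log\log n$ for $1\le p\le d-2$, and that the threshold for $H_{d-1}$ is the threshold for coverage.

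Much less is known in the presence of a boundary, even for $k=1$. Kahle \cite{K} showed that the \v{C}ech complex of a sample from a smooth convex body is contractible once $r$ exceeds a large multiple of $(\log n/n)^{1/d}$. To our knowledge, the best result is that of de Kergorlay, Tillmann and Vipond \cite{DTV}, for Riemannian manifolds with boundary. For $1\le p\le d-1$ they place the transition for $H_p$, at a given radius, between
\begin{equation}\label{eq:DTV}
\tfrac12n\omega_dr^d=(1-\tfrac1d)\log n+(\tfrac1d-3)\log\log n
\quad\text{and}\quad
\tfrac12n\omega_dr^d=(1-\tfrac1d)\log n+p\log\log n .
\end{equation}
We close this gap for Euclidean domains of dimension $d\ge3$, and we do so for every $k$. We treat both the homology at a given radius and the monotone notion of homological connectivity introduced in \cite{B}.

As in \cite{BW,B,DTV}, we count critical points and then determine their effect on homology. Two new ingredients make this possible near a boundary. First, the last critical points come from highly degenerate simplices, with two nearly antipodal vertices. Each further vertex can degenerate on a continuum of scales, and this produces the triple logarithm. Second, pushing the cover along the inward normals shows that all late cycles are very short-lived, in every degree and for every $k$.

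\section{Main Results}\label{sec:main}

Throughout, $d\ge3$ and $k\ge1$ are fixed, and $M\subset\R^d$ is the closure of a bounded open set with a $C^2$ boundary of area $|\partial M|$. Let $\cP_n$ be a Poisson process on $M$ with intensity $n$, and set $X_r:=B_r^{(k)}(\cP_n)$. Homology is taken over a field, $\beta_p$ denotes its dimension, and w.h.p.\ means with probability tending to one.

Choose $R_M>0$ such that every point of $\partial M$ is touched by a ball of radius $R_M$ from the inside and by one from the outside. We follow the filtration up to the fixed radius $r_0:=R_M/5$. Its persistent homology consists of bars $[\text{birth},\text{death})$, and we call a bar \emph{finite} if it dies at a radius at most $r_0$. Define
\begin{align*}
T_p&:=\inf\{r\le r_0: H_p(X_s)\cong H_p(M)\text{ for all }s\in[r,r_0]\},\\
T&:=\inf\{r\le r_0: X_s\simeq M\text{ for all }s\in[r,r_0]\}.
\end{align*}
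We measure radii by the expected number of points in a half-ball,
\[
t(r):=\tfrac12n\omega_dr^d,
\]
and write $r(t)$ for the inverse function. Put $(j_p,\ell_p):=(p,k-1)$ for $1\le p\le d-1$, and $(j_0,\ell_0):=(1,k-2)$. The thresholds and the constants are
\begin{align*}
\tau_p&:=(1-\tfrac1d)\log n+(\ell_p-2+\tfrac1d)\log\log n+(j_p-1)\log\log\log n,\\
c_p&:=\frac{2^d}{\omega_{d-1}}\Big(\frac{\omega_d}{2}\Big)^{1-1/d}\Big(1-\frac1d\Big)^{\ell_p-1+1/d}\binom{d-2}{j_p-1}\frac{|\partial M|}{\ell_p!}.
\end{align*}

\begin{theorem}\label{thm:hom}
Let $1\le p\le d-1$, or let $p=0$ and $k\ge2$. For every $x\in\R$, the number of finite bars of degree $p$ that die after $r(\tau_p+x)$ converges in distribution to $\mathrm{Poisson}(c_pe^{-x})$, and
\[
\lim_{n\to\infty}\P\big(t(T_p)\le\tau_p+x\big)=\exp(-c_pe^{-x}).
\]
\end{theorem}

The remaining case, $p=0$ and $k=1$, is the classical connectivity problem for random geometric graphs. The next theorem shows that the last homology group to settle also settles the homotopy type.

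\begin{theorem}\label{thm:homotopy}
W.h.p.\ $T=T_{d-1}$. In particular, for every $x\in\R$,
\[
\lim_{n\to\infty}\P\Big(t(T)\le(1-\tfrac1d)\log n+(k-3+\tfrac1d)\log\log n+(d-2)\log\log\log n+x\Big)=\exp(-c_{d-1}e^{-x}).
\]
\end{theorem}

Since the last cycles are short-lived, the homology at a single prescribed radius becomes correct earlier. Let $\lambda_q:=q\omega_q/(2\omega_{q-1})$, with $\omega_0=1$.

\begin{theorem}\label{thm:instant}
Let $1\le p\le d-1$ and $r=r(\tau_p-\log\log n+x)$. If $x\in\R$ is fixed, then
\[
\beta_p(X_r)-\beta_p(M)\ \longrightarrow\ \mathrm{Poisson}(c_p'e^{-x})
\quad\text{in distribution, where}\quad
c_p':=\frac{c_p}{d-1}\Big(\frac{\lambda_d}{\lambda_{d-p}}\Big)^2 .
\]
If $x=x_n\to\infty$ and $r\le r_0$, then w.h.p.\ $H_p(X_r)\cong H_p(M)$.
\end{theorem}

\begin{remark}
Take $k=1$ and $M$ convex, so that we are in the setting of both \cite{K} and \cite{DTV}. Theorem~\ref{thm:homotopy} then gives the limit law of the threshold for contractibility of the \v{C}ech complex. Theorem~\ref{thm:instant} shows that the lower bound in \eqref{eq:DTV} is sharp for $p=1$, and misses exactly $(p-1)\log\log\log n$ in general.
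\end{remark}

\begin{remark}
Penrose \cite{P} showed that $M$ becomes $k$-fold covered at $t=(1-\frac1d)\log n+(d+k-3+\frac1d)\log\log n+O(1)$. The homotopy type is therefore recovered earlier than coverage, by $(d+o(1))\log\log n$.
\end{remark}

\section{Morse theory for the $k$-NN distance function}\label{sec:morse}

We recall the facts that we need from \cite{RB}. Almost surely, $\cP_n$ is in general position and the positive critical values of $d^{(k)}_{\cP_n}$ are distinct. A point $c$ is critical, with value $\rho>0$, if and only if the following hold for some $1\le j\le d$ and $\max(0,k-1-j)\le\ell\le k-1$:
\begin{enumerate}
\item the sphere $\partial B_\rho(c)$ meets $\cP_n$ in a set $Z$ of $j+1$ points;
\item $c$ lies in the relative interior of the simplex spanned by $Z$;
\item the interior of $B_\rho(c)$ contains exactly $\ell$ points of $\cP_n$.
\end{enumerate}
We call $(j,\ell)$ the \emph{type} of $c$. Its index is $\mu=j+\ell+1-k$. The following statement collects Theorem~2 of \cite{RB} and the steps of its proof, which rests on \cite{APS}.

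\begin{theorem}[\cite{RB}]\label{thm:morse}
If $(a,b]$ contains no critical value, then $X_a\subset X_b$ is a homotopy equivalence. If $c$ is a critical point as above and $\delta>0$ is small, then $X_{\rho-\delta}\subset X_\rho\setminus\{c\}$ is a homotopy equivalence, and $H_*(X_\rho,X_{\rho-\delta})$ has dimension $\binom j\mu$ and is concentrated in degree $\mu$.
\end{theorem}

Thus exactly $\binom j\mu$ bars have an endpoint at $\rho$. Each of these endpoints is a birth in degree $\mu$ or a death in degree $\mu-1$. The type $(j_p,\ell_p)$ has index $p$, and accounts for exactly one endpoint.

\section{Critical points near the boundary}\label{sec:crit}

In this section we count critical points and describe their surroundings. The letter $C$ denotes large constants that depend only on $d,k,M$, and $n$ is assumed to be large.

\subsection{Notation}

Let $h(x)$ be the signed distance from $x$ to $\partial M$, positive inside, and let $M_a:=\{h\ge a\}$. If $|h(x)|<R_M$, then $x=\pi(x)+h(x)\nu$, where $\pi(x)$ is the nearest boundary point and $\nu$ is the inward unit normal there. The inclusions among the sets $M_a$, $|a|<R_M$, are homotopy equivalences. The \emph{height} of $y$ over $q\in\partial M$ is $z:=\ip{y-q}{\nu}$, with $\nu$ the normal at $q$. The two touching balls show that $z\ge-|y-q|^2/(2R_M)$ if $y\in M$, and that $y\in M$ if $z\ge|y-q|^2/(2R_M)$. Set
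\[
t_-:=(1-\tfrac1d)\log n-4\log\log n,\qquad t_+:=2^{d+1}\log n,\qquad r_\pm:=r(t_\pm),\qquad\kappa:=r_+^{3/2}.
\]
Whenever $|y-q|=O(r_+)$, we have
\begin{equation}\label{eq:flat}
y\in M\ \Rightarrow\ z\ge-\kappa,\qquad\qquad z\ge\kappa\ \Rightarrow\ y\in M .
\end{equation}
A critical point of radius at most $r_+$ is a convex combination of nearby points of $M$. It therefore has height at least $-\kappa$ over every boundary point within distance $O(r_+)$.

For a ball $B_\rho(c)$ with $\rho$ of order $r_+$, write
\[
t=t(\rho),\qquad\eps:=\frac1{n\omega_{d-1}\rho^d}=\frac{\omega_d}{2\omega_{d-1}t},\qquad\eta:=\frac{h(c)}{\eps\rho},\qquad m:=n\,\mathrm{Vol}(M\cap B_\rho(c)).
\]
Note that $\eps$ is of order $1/\log n$, and that $\kappa=o(\eps\rho)$. If $h(c)>\rho$, then $m=2t$. If $-\kappa\le h(c)\le\rho$, then \eqref{eq:flat} gives
\begin{equation}\label{eq:vol}
m=t+\int_0^\eta(1-\eps^2s^2)^{(d-1)/2}\,ds+o(1)\ \ge\ t+\eta/C-o(1).
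\end{equation}

\subsection{The expected number of critical points}

Let $c$ be a critical point of type $(j,\ell)$, and write $Z=\{x_0,\dots,x_j\}$ and $x_i=c+\rho\theta_i$. There are unique $b_1,\dots,b_j>0$ with sum $1$ such that
\[
\theta_0=-v/|v|,\qquad\text{where}\quad v:=\textstyle\sum_{i=1}^jb_i\theta_i .
\]
The barycentric coordinates of $c$ are $|v|/(1+|v|)$ and $b_i/(1+|v|)$. We label $Z$ so that $x_0$ and $x_1$ carry the two largest coordinates, that is,
\begin{equation}\label{eq:label}
\min(|v|,b_1)\ge b_i\quad\text{for all }i\ge2 .
\end{equation}
There are $2(j-1)!$ such labelings. No coordinate exceeds $1/2$, so the two largest are at least $1/(2j)$. In particular $|v|\ge1/(2j)$, and also $b_1\ge1/j$.

We call $(c,\rho,b,\theta_1,\dots,\theta_j)$ the \emph{frame} of $c$. Let $D$ be the volume of the parallelepiped spanned by $\theta_1,\dots,\theta_j$, and put
\[
W:=D^2(1+|v|)^{d-j+1}|v|^{-d-1}.
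\]
By \eqref{eq:label} we have $W\le CD^2\le C$. The Mecke formula and Appendix~\ref{app} show that the critical points of type $(j,\ell)$ have intensity
\begin{equation}\label{eq:intensity}
\frac{n^{j+1}}{2(j-1)!}\,\rho^{dj-1}\,W\,\mathbf 1\{Z\subset M\}\,\frac{m^\ell e^{-m}}{\ell!}\;dc\,d\rho\,db\,d\theta
\end{equation}
on the frames that satisfy \eqref{eq:label}. Here $db=db_2\cdots db_j$, and $d\theta$ is surface measure on $(\mathbb S^{d-1})^j$. Given the frame, $\cP_n\setminus Z$ consists of $\ell$ independent uniform points in $M\cap B_\rho(c)$, the \emph{inner} points, and an independent Poisson process on $M\setminus B_\rho(c)$, the \emph{outer} points.

A frame is \emph{$L$-regular} if $\eta\le L$, $D\ge1/L$, and $b_i\ge\eps\sqrt{\log t}$ for all $i$. The distance from $0$ to the affine hull of a facet of the simplex $\theta_0,\dots,\theta_j$ is the opposite barycentric coordinate times an altitude. Every altitude is at least $D/C$. Hence, for an $L$-regular frame and every nonempty proper subset $Y$ of $\{\theta_0,\dots,\theta_j\}$,
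\begin{equation}\label{eq:zeta}
\mathrm{dist}(0,\mathrm{conv}\,Y)\ge\zeta:=\frac{\eps\sqrt{\log t}}{CL},\qquad\text{and}\qquad\zeta/\eps\to\infty .
\end{equation}

The key computation concerns the angular part of \eqref{eq:intensity}. Fix a unit vector $\nu$ and put $u_i:=\ip{\theta_i}{\nu}$. Let $A(\alpha)$ be the integral of $W\,db\,d\theta$ over the set where \eqref{eq:label} holds and $u_i\ge-\alpha$ for $0\le i\le j$. Clearly $A(\alpha)=0$ for $\alpha\le0$.

\begin{lemma}\label{lem:angle}
For all $\alpha>0$ we have $A(\alpha)\le C\alpha^j(1+\log^+(1/\alpha))^{j-1}$. If $j\le d-1$, $\alpha\to0$ and $S:=\log(1/\alpha)$, then
\[
A(\alpha)\sim2^{d+1}\tbinom{d-1}{j}\omega_{d-1}^j\,\alpha^jS^{j-1},
\]
and the part of the integral where $D<1/L$ or $\min_ib_i<\alpha S$ is at most $(C/L^2+o(1))\alpha^jS^{j-1}$.
\end{lemma}

The proof is given in Section~\ref{sec:geom}. Let $g_{j,\ell}(t)$ be the density of the image of \eqref{eq:intensity} under the map to $t=t(\rho)$, and define
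\[
f_{j,\ell}(t):=n^{1-1/d}\,t^{\ell-2+1/d}(\log t)^{j-1}e^{-t}.
\]

\begin{proposition}\label{prop:mean}
The following hold uniformly in $t\in[t_-,t_+]$.
\begin{enumerate}
\item[(a)] We have $g_{j,\ell}\le Cf_{j,\ell}$. Frames with $\eta>R$ contribute at most $C(e^{-R/C}+n^{-1/4})f_{j,\ell}$. Frames with $c$ in a given cube of side $r_+$ contribute $o(f_{j,\ell})$.
\item[(b)] If $j\le d-1$, then
\[
\frac{g_{j,\ell}}{f_{j,\ell}}\ \longrightarrow\ \frac{2^d}{\omega_{d-1}}\Big(1-\frac1d\Big)\Big(\frac{\omega_d}2\Big)^{1-1/d}\binom{d-2}{j-1}\frac{|\partial M|}{\ell!}.
\]
Frames that are not $L$-regular contribute at most $(a_L+o(1))f_{j,\ell}$, where $a_L\to0$ as $L\to\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
Centers with $h(c)>\rho$ contribute at most $Cnt^{j+\ell-1}e^{-2t}$. This is at most $n^{-1/4}f_{j,\ell}$, because $d\ge3$ and $t\ge t_-$.

For the other centers we have $dc=(1+o(1))\,\eps\rho\,d\eta\,d\pi$, where $d\pi$ is surface measure on $\partial M$. By \eqref{eq:flat}, the integral of $W\mathbf 1\{Z\subset M\}$ over $(b,\theta)$ lies between $A(\eps\eta-\kappa/\rho)$ and $A(\eps\eta+\kappa/\rho)$. By Lemma~\ref{lem:angle} it is at most $C\eps^j(\log t)^{j-1}(1+|\eta|)^j$. By \eqref{eq:vol} we have $m^\ell e^{-m}\le Ct^\ell e^{-t-\eta/C}$. We now integrate over $\eta\ge-o(1)$ and $\pi$, using
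\[
n\omega_{d-1}\rho^d\eps=1,\qquad n\eps\,d\rho=\frac{1}{d\,\omega_{d-1}}\Big(\frac{\omega_d}2\Big)^{1-1/d}n^{1-1/d}\,t^{-2+1/d}\,dt .
\]
This proves (a). For its last claim, note that $\pi$ then ranges over a set of area $O(r_+^{d-1})$.

For (b), fix $\eta>0$. Then $m^\ell e^{-m}\sim t^\ell e^{-t-\eta}$, and $A(\eps\eta\pm\kappa/\rho)\sim2^{d+1}\binom{d-1}j(\omega_{d-1}\eps\eta)^j(\log t)^{j-1}$. We apply dominated convergence along an arbitrary sequence of values of $t$. Since $\int_0^\infty\eta^je^{-\eta}d\eta=j!$, the density with respect to $\rho$ is asymptotic to
\[
2^d\,j\tbinom{d-1}j\,\frac{|\partial M|}{\ell!}\;n\eps\,t^\ell(\log t)^{j-1}e^{-t}.
\]
As $j\binom{d-1}j=(d-1)\binom{d-2}{j-1}$, this gives the stated limit. The claim on regular frames follows in the same way from (a) and the last part of Lemma~\ref{lem:angle}, since eventually $\alpha S\ge\eps\sqrt{\log t}$ for each fixed $\eta>0$.
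\end{proof}

\subsection{The neighborhood of a critical point}

For $y\ne c$ write $\theta_y:=(y-c)/|y-c|$.

\begin{lemma}\label{lem:nbhd}
Condition on a frame with $\rho\in[r_-,r_+]$. Let $1\le R\le\sqrt{\log n}$, and suppose that $\eta\le R/20$.
\begin{enumerate}
\item[(a)] With probability at least $1-Ce^{-R/C}$, the following event $E_R$ occurs. Every $x$ that has height at least $-\kappa$ over $\pi(c)$ and satisfies $R\eps\rho\le|x-c|\le\rho/2$ has $d^{(k)}_{\cP_n}(x)\le\rho-|x-c|/8$.
\item[(b)] Fix $R$ and $\gamma>0$, and let $\Sigma:=\{y\in\cP_n:\rho\le|y-c|\le\rho(1+2R\eps)\}$. With probability at least $1-C_R\gamma-o(1)$, the following event $F_{R,\gamma}$ occurs. The inner points lie within $\rho(1-2\sqrt\eps)$ of $c$, and for every outer point $w\in\Sigma$, the vector $\theta_w$ is at distance at least $\gamma$ from the span of any $d-1$ or fewer vectors $\theta_y$, $y\in\Sigma\setminus\{w\}$.
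\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\nu$ be the normal at $\pi(c)$. Cover $\{g\in\mathbb S^{d-1}:\ip g\nu\ge0.6\}$ by a bounded number of caps $\Gamma$ of diameter $0.1$ that meet it. Each sector $\{c+s\theta:\theta\in\Gamma,\ \rho<s<\rho(1+R\eps/8)\}$ lies in $M$, by \eqref{eq:flat}, and contains at least $R/C$ outer points on average. With the stated probability, every sector contains $k$ points.

Let $x$ be as in the statement, and put $a:=|x-c|$. Since $h(c)+\kappa\le a/10$, we have $\ip{\theta_x}\nu\ge-0.1$. The unit vector $g$ in the direction of $\theta_x+\nu$ therefore satisfies $\ip g{\theta_x}=\ip g\nu\ge0.67$. A point $c+s\theta$ in the sector of a cap containing $g$ has $\ip\theta{\theta_x}\ge1/2$ and $\rho<s\le\rho+a/8$. Its squared distance to $x$ is at most
\[
s^2-sa+a^2\le\rho^2-\tfrac34\rho a+a^2\le\rho^2-\tfrac14\rho a\le(\rho-a/8)^2 .
\]

(b) An inner point violates the condition with probability $O(\sqrt\eps)$. The directions of the outer points in $\Sigma$ form a Poisson process whose intensity is at most $CR$ times surface measure. The $\gamma$-neighborhood of a proper subspace has surface measure $O(\gamma)$. The Mecke formula then bounds the expected number of violating tuples by $C_R\gamma$.
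\end{proof}

These events keep critical points of the same type apart, which leads to the following lemma. It is proved in Section~\ref{sec:prob}.

\begin{lemma}\label{lem:poisson}
Fix a type $(j,\ell)$ with $j\le d-1$. Let $I_n\subset[t_-,t_+]$ be intervals of bounded length such that $\int_{I_n}f_{j,\ell}$ is bounded. Let $N$ count the critical points $c$ of this type with $t(\rho)\in I_n$ that satisfy a given condition depending only on $c$ and $\cP_n\cap B_{2r_+}(c)$. If $\E N\to\lambda$, then $N\to\mathrm{Poisson}(\lambda)$ in distribution.
\end{lemma}

\section{Critical points and homology}\label{sec:hom}

We now turn critical points into bars, and prove the main theorems. We will deform the cover along normal lines, in the spirit of \cite{NSW}. The following observation controls the cost of doing so. Let $y$ have height $z_y\ge-\kappa$ over a boundary point. Let $x'$ be obtained from $x$ by moving in the direction $\nu$, from height $z$ up to height $z'\le H$, where $H\ge-\kappa$. Then $|y-x'|^2-|y-x|^2=(z'-z_y)^2-(z-z_y)^2$, which is not positive if $z'\le z_y$. Hence
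\begin{equation}\label{eq:push}
|y-x'|^2\le|y-x|^2+(H+\kappa)^2,\qquad\text{and}\qquad|y-x'|\le|y-x|\ \text{ if }z'\le-\kappa .
\end{equation}

\subsection{All late bars are short}

\begin{lemma}\label{lem:cover}
Let $h_*:=Kr_-\log\log n/\log n$, where $K$ is a large constant. Then w.h.p.\ $M_{h_*}\subset X_{r_-}$ and $M\subset X_{r_+/2}$.
\end{lemma}

The proof is postponed to Section~\ref{sec:prob}. Put $\hat r:=(r^2+4h_*^2)^{1/2}$. For $r\in[r_-,r_+]$ we have
\[
t(\hat r)-t(r)\le\delta_n:=C(\log\log n)^2/\log n .
\]

\begin{proposition}\label{prop:short}
On the event of Lemma~\ref{lem:cover}, the following hold in every degree $p$.
\begin{enumerate}
\item[(a)] There is no critical value in $[r_+,r_0]$, and $X_{r_0}\simeq M$.
\item[(b)] Every bar born in $(r_-,r_0]$ is finite. For $r\in[r_-,r_0]$, the number of finite bars alive at $r$ is $\beta_p(X_r)-\beta_p(M)$.
\item[(c)] A finite bar that is alive at $r\in[r_-,r_+]$ is dead at $\hat r$.
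\end{enumerate}
\end{proposition}

\begin{proof}
A critical point $c$ of radius $\rho\in[r_+,r_0]$ is within $2\rho^2/R_M<\rho/2$ of $M$, since it lies in the convex hull of $Z$. As $M\subset X_{r_+/2}$, we would get $d^{(k)}_{\cP_n}(c)<\rho$. So there is no such point.

Let $r\in[r_-,r_+]$. Move every $x\in X_r$ with $h(x)<h_*$ along its normal line until it reaches $\partial M_{h_*}$, and keep the other points fixed. The $k$ sample points within distance $r$ of $x$ have height at least $-\kappa$ over $\pi(x)$. By \eqref{eq:push} they stay within distance $\hat r$ of the moving point. Therefore
\begin{equation}\label{eq:factor}
\text{the inclusion }X_r\subset X_{\hat r}\text{ is homotopic to a map into }M_{h_*}.
\end{equation}
The inclusion $\iota:M_{h_*}\to X_{r_0}$ has a left homotopy inverse, because $X_{r_0}\subset M_{-r_0}$. It has a right homotopy inverse by \eqref{eq:factor}, because $X_{r_+}\subset X_{r_0}$ is a homotopy equivalence. So $\iota$ is a homotopy equivalence, which completes (a). It factors through $X_{r_-}$, and (b) follows.

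Finally, take a class in $H_p(X_r)$ that vanishes in $H_p(X_{r_0})$. By \eqref{eq:factor}, its image in $H_p(X_{\hat r})$ comes from $H_p(M_{h_*})$. Since $\iota_*$ is injective, this image is zero. This proves (c).
\end{proof}

For Theorem~\ref{thm:instant} we also need a local version of this argument.

\begin{lemma}\label{lem:local}
Let $c$ be a critical point with $\rho\in[r_-,r_+]$. Suppose that $1\le R\le\sqrt{\log n}$, that $\eta\le R/20$, and that $E_R$ occurs. Then every bar born at $\rho$ is dead at $\rho':=\rho(1+4R^2\eps^2)^{1/2}$.
\end{lemma}

\begin{proof}
Put $a:=R\eps\rho$ and $H:=h(c)+a$, so that $H+\kappa\le2a$. For a point $x$, let $z$ be its height over $\pi(c)$, and let $s$ be its distance from the normal line through $c$. Let $\chi:[0,2a]\to[0,1]$ be continuous, with $\chi=1$ on $[0,a]$ and $\chi(2a)=0$.

Raise every point of $X_\rho$ in the cylinder $\{s\le2a,\ -2\rho\le z\le H\}$ to height $z+\chi(s)(H-z)$, and keep the other points fixed. By \eqref{eq:flat}, the bottom of the cylinder misses $X_\rho$, so this deformation is continuous. By \eqref{eq:push} it stays in $X_{\rho'}$.

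Consider where a point of the cylinder ends. If it ends on the top, or with $s\ge a$ and height at least $-\kappa$, then it lies in $X_\rho$ by $E_R$. Otherwise $s>a$ and it ends below height $-\kappa$, and then it lies in $X_\rho$ by \eqref{eq:push}. In no case does it end at $c$. Thus $X_\rho\subset X_{\rho'}$ is homotopic to a map into $X_\rho\setminus\{c\}$. By Theorem~\ref{thm:morse}, $H_*(X_\rho)$ and $H_*(X_{\rho-\delta})$ have the same image in $H_*(X_{\rho'})$, which is the claim.
\end{proof}

\subsection{The bar of a regular critical point}

Let $c$ have type $(p,k-1)$, where $1\le p\le d-1$. Let $\Pi$ be the span of the vectors $\theta_i$, and let $y^\perp$ denote the projection of $y$ to $\Pi^\perp$. Define
\[
\sigma(c):=\min_{w\text{ outer}}\frac{|w-c|^2-\rho^2}{2\,|(w-c)^\perp|}.
\]
A point $x\in c+\Pi^\perp$ is at distance $(\rho^2+|x-c|^2)^{1/2}$ from all of $Z$, and $\sigma(c)$ is the least value of $|x-c|$ for which an outer point is at least as close. The next lemma is a counterpart of the cycle constructions in \cite{BW,B,DTV}.

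\begin{lemma}\label{lem:bar}
Fix $L$, and condition on an $L$-regular frame of type $(p,k-1)$ with $\rho\in[r_-,r_+]$. Uniformly in the frame:
\begin{enumerate}
\item[(a)] $\P(\sigma(c)>s\eps\rho)\to e^{-\lambda_{d-p}s}$ for every $s>0$;
\item[(b)] with probability $1-o(1)$, the bar $[\rho,\rho^*)$, where $\rho^*:=(\rho^2+\sigma(c)^2)^{1/2}$, occurs in degree $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The event says that there is no outer point $w$ with $|w-c|-\rho\le(1+o(1))s\eps\rho\,|\theta_w^\perp|$. Up to a set of directions of measure $o(1)$, such a position lies in $M$ exactly when $\ip{\theta_w}\nu>0$. By symmetry, the expected number of such points tends to
\[
\frac s{2\omega_{d-1}}\int_{\mathbb S^{d-1}}|\theta^\perp|\,d\theta=s\lambda_{d-p}.
\]
For the equality, note that the average of $|\ip{\varphi}{e}|$ over $\varphi\in\mathbb S^{q-1}$ is $1/\lambda_q$ for a unit vector $e$. Apply this in $\Pi^\perp$, and use $\int_{\mathbb S^{d-1}}|\ip\theta e|\,d\theta=2\omega_{d-1}$.

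(b) By (a) and Lemma~\ref{lem:nbhd}(b), it suffices to fix $R\ge20L$ and $\gamma>0$, and to prove the claim for large $n$ when $\sigma(c)\le R\eps\rho$ and $F_{R,\gamma}$ occurs. Let $w$ attain the minimum in $\sigma(c)$. Then $w\in\Sigma$, so $|\theta_w^\perp|\ge\gamma$. Put
\[
U(s):=\bigcup_{y\in Z\cup\{w\}}\big(B_s(y)\cap B_{\sqrt\eps\rho}(c)\big).
\]
The $k-1$ inner points are within $\rho(1-\sqrt\eps)$ of all of $B_{\sqrt\eps\rho}(c)$. Hence $U(s)\subset X_s$ for $s\ge\rho(1-\sqrt\eps)$. At $s=\rho^*$ the $p+2$ convex sets that form $U(s)$ share a point, so $U(\rho^*)$ is contractible.

We claim that $U(\rho-\delta)$ is also contractible for small $\delta>0$. Let $y_0\in Z$. By \eqref{eq:zeta} there is a unit vector $g_1\in\Pi$ with $\ip{g_1}{\theta_y}\ge\zeta$ for all $y\in Z\setminus\{y_0\}$. Let $g_2:=\theta_w^\perp/|\theta_w^\perp|$, $G:=(2R+2)/\gamma$, and $x:=c+\eps\rho(g_1+Gg_2)$. Then $x\in B_{\sqrt\eps\rho}(c)$, and
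\begin{align*}
|x-y|^2&\le\rho^2\big(1-2\eps\zeta+(1+G^2)\eps^2\big)<\rho^2\qquad\text{for }y\in Z\setminus\{y_0\},\\
|x-w|^2&\le\rho^2\big(1+4R\eps-2(G\gamma-1)\eps+O(\eps^2)\big)<\rho^2 .
\end{align*}
On the other hand, balls of radius less than $\rho$ around $Z$ have no common point. So the nerve of $U(\rho-\delta)$ consists of the subsets of $Z\cup\{w\}$ that do not contain $Z$. This is a cone with apex $w$, and the claim follows from the nerve theorem.

Let $\Delta$ be a small $p$-disc in $c+\Pi$ centered at $c$. Every point of $\Delta\setminus\{c\}$ is at distance less than $\rho$ from some point of $Z$. Thus $\Delta\subset U(\rho)$, and $\partial\Delta\subset U(\rho-\delta)$ for small $\delta$. Filling $\partial\Delta$ in $U(\rho-\delta)$ completes $\Delta$ to a $p$-cycle $\psi$ in $X_\rho$. This cycle bounds in $U(\rho^*)\subset X_{\rho^*}$.

Now let $\rho\le s<\rho^*$. Let $\Delta'$ be a $(d-p)$-disc in $c+\Pi^\perp$ centered at $c$, with radius strictly between $(s^2-\rho^2)^{1/2}$ and $\sigma(c)$. For $x\in\Delta'$, only the $k-1$ inner points can be closer to $x$ than $(\rho^2+|x-c|^2)^{1/2}$. So $\partial\Delta'$ misses $X_s$, and $\Delta'$ misses $X_{\rho-\delta}$. The intersection number with $\Delta'$ is then a linear functional on $H_p(X_s)$. It vanishes on the image of $H_p(X_{\rho-\delta})$, and equals $\pm1$ on $\psi$. Hence the unique endpoint at $\rho$ is the birth of $\psi$, and this bar is alive at $s$ and dead at $\rho^*$.
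\end{proof}

\subsection{Proofs of the main theorems}

We use Proposition~\ref{prop:short} throughout, as it holds w.h.p. The types of index $p$ are $(j_p+i,\ell_p-i)$ with $i\ge0$, and
\begin{equation}\label{eq:types}
f_{j_p+i,\ell_p-i}(t)=(t^{-1}\log t)^i\,f_{j_p,\ell_p}(t).
\end{equation}
So the \emph{main type} $(j_p,\ell_p)$ dominates. By Proposition~\ref{prop:mean} and the definitions of $\tau_p$ and $c_p$,
\begin{equation}\label{eq:window}
g_{j_p,\ell_p}(\tau_p+x)\sim c_pe^{-x}\quad\text{whenever }x=O(\log\log n),
\end{equation}
and $g_{j_p,\ell_p}(\tau_p+x)\le Ce^{-x}$ on the whole range $[t_-,t_+]$.

\begin{proof}[Proof of Theorem~\ref{thm:hom}]
By Proposition~\ref{prop:short}, a finite bar that dies after $r(\tau_p+x)$ is born after $r(\tau_p+x-\delta_n)$, and every bar born after $r(\tau_p+x)$ is finite. The expected number of critical points of index $p$ with radius between these two values tends to zero. So w.h.p.\ the bars to be counted are those born in $(r(\tau_p+x),r_+]$.

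The expected number of critical points of index $p$ in this range is bounded, and by \eqref{eq:types} w.h.p.\ they all have the main type. W.h.p.\ each of them gives birth to exactly one bar. This is automatic for $p=0$, and follows from Lemma~\ref{lem:bar}(b) and Proposition~\ref{prop:mean}(b) for $p\ge1$.

By Lemma~\ref{lem:poisson} and \eqref{eq:window}, the number of critical points of the main type with $t(\rho)\in(\tau_p+x,\tau_p+x+L]$ converges to a Poisson variable with mean $c_pe^{-x}(1-e^{-L})$. The expected number of later ones is at most $Ce^{-x-L}$. Letting $L\to\infty$ proves the first claim. By Proposition~\ref{prop:short}(b), we have $T_p\le r(\tau_p+x)$ exactly when no finite bar of degree $p$ dies after $r(\tau_p+x)$. This proves the second claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:homotopy}]
Clearly $T\ge T_{d-1}$. For $p\le d-2$ we have $\tau_{d-1}-\tau_p\to\infty$, so w.h.p.\ $T_p<T_{d-1}$ by Theorem~\ref{thm:hom}. In the case $p=0$, $k=1$ we use instead that all components are born at radius $0$, so that $T_0\le\hat r_-$ by Proposition~\ref{prop:short}(c). There are no bars in degrees $p\ge d$.

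Thus w.h.p.\ $T_{d-1}>r_-$ and no finite bar dies after $T_{d-1}$. Every critical value in $(r_-,r_0]$ is an endpoint of a finite bar, so there is none in $(T_{d-1},r_0]$. It follows that $X_s\simeq X_{r_0}\simeq M$ for all $s\in[T_{d-1},r_0]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:instant}]
We count the finite bars of degree $p$ that are alive at $r$. There are none if $r>r_+$, so assume that $r\le r_+$. In this proof $t$ and $\eps$ are evaluated at $r$, and we put $\Phi:=d\,t\eps^2g_{p,k-1}(t)$. For fixed $x$, \eqref{eq:window} gives
\[
\Phi\ \longrightarrow\ \frac{\lambda_d^2}{d-1}\,c_pe^{-x}=\lambda_{d-p}^2\,c_p'e^{-x},
\]
while $\Phi\to0$ if $x\to\infty$.

Since $r>\hat r_-$, a finite bar alive at $r$ is born at a radius $\rho>r_-$ with $\hat\rho>r$. Write $r^2-\rho^2=s^2\eps^2r^2$, so that $0\le s=O(\log\log n)$. In terms of $s$, the critical points of the main type have intensity $(1+o(1))\Phi\,s\,ds$. By \eqref{eq:types}, the other critical points of index $p$ have intensity $o(\Phi)\,s\,ds$.

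Let $L\ge3$, and consider first the critical points with $s>L$. By Lemma~\ref{lem:local} with $R=s/3$, a bar born at such a point is dead at $r$, unless $\eta>R/20$ or $E_R$ fails. By Proposition~\ref{prop:mean}(a) and Lemma~\ref{lem:nbhd}(a), the expected number of these exceptional points is at most
\[
C\Phi\Big(\int_L^\infty se^{-s/C}ds+o(1)\Big).
\]
The expected number of critical points of index $p$ with $s\le L$ is $O(L^2\Phi)$. Taking $L=3$ proves the claim for $x\to\infty$.

Now fix $x$. W.h.p.\ all the critical points of index $p$ with $s\le L$ have the main type and satisfy the conclusion of Lemma~\ref{lem:bar}(b). The bar of such a point is alive at $r$ exactly when $\sigma(c)>s\eps r$, and this condition depends only on $c$ and $\cP_n\cap B_{2r_+}(c)$. By Lemma~\ref{lem:bar}(a), the expected number of points that satisfy it tends to
\[
c_p'e^{-x}\int_0^L\lambda_{d-p}^2\,s\,e^{-\lambda_{d-p}s}\,ds .
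\]
Lemma~\ref{lem:poisson} gives a Poisson limit with this mean. The integral tends to $1$ as $L\to\infty$, which completes the proof.
\end{proof}

\section{Additional proof elements}

It remains to prove Lemmas~\ref{lem:angle}, \ref{lem:poisson} and~\ref{lem:cover}.

\subsection{Geometric ingredients}\label{sec:geom}

\begin{proof}[Proof of Lemma~\ref{lem:angle}]
Since $W\le C$, we may assume that $\alpha$ is small. Write $\theta_i=u_i\nu+(1-u_i^2)^{1/2}\varphi_i$, with $\varphi_i\in\mathbb S^{d-2}\subset\nu^\perp$. Then $d\theta_i=(1-u_i^2)^{(d-3)/2}du_i\,d\varphi_i\le du_i\,d\varphi_i$. The condition $u_0\ge-\alpha$ reads
\begin{equation}\label{eq:balance}
\textstyle\sum_{i=1}^jb_iu_i\le\alpha|v| .
\end{equation}
As all $u_i\ge-\alpha$, it implies that $b_iu_i\le2\alpha$ for each $i\ge1$. Hence $u_1\in[-\alpha,2j\alpha]$, and for $i\ge2$ the pair $(b_i,u_i)$ lies in
\[
\Omega:=\{(b,u):0<b<1,\ -\alpha\le u\le\min(1,2\alpha/b)\}.
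\]
The area of $\Omega$ is $O(\alpha S)$, which gives the upper bound. Since $W\le CD^2$, it also gives the bound on the part where $D<1/L$.

The part of $\Omega$ where $b<\alpha S$, $b>1/S$ or $u<0$ has area $O(\alpha\log S)$. At a cost of $o(\alpha^jS^{j-1})$ we may therefore restrict the integral to
\[
\alpha S\le b_i\le1/S,\qquad0\le u_i\le2/S\qquad(i\ge2).
\]
On this set $b_1\to1$ and $|v|\to1$ uniformly, and \eqref{eq:label} holds automatically. Moreover $d\theta_i=(1+o(1))\,du_i\,d\varphi_i$, and $W=2^{d-j+1}|\varphi_1\wedge\dots\wedge\varphi_j|^2+o(1)$.

Substitute $s_1=b_1(u_1+\alpha)$, and $s_i=b_iu_i$ for $i\ge2$. The constraints become $s_i\ge0$ and, by \eqref{eq:balance}, $\sum_is_i\le\alpha(|v|+b_1)=(2+o(1))\alpha$. So the variables $s_i$ contribute $(1+o(1))(2\alpha)^j/j!$. Each $b_i$ with $i\ge2$ contributes $\int_{\alpha S}^{1/S}db/b\sim S$.

Finally, the mean squared distance of a uniform unit vector in $\R^{d-1}$ from an $i$-dimensional subspace is $(d-1-i)/(d-1)$. Hence
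\[
\int_{(\mathbb S^{d-2})^j}|\varphi_1\wedge\dots\wedge\varphi_j|^2\,d\varphi=\omega_{d-1}^j\frac{(d-1)!}{(d-1-j)!}.
\]
Multiplying these factors gives the stated asymptotics.
\end{proof}

\subsection{Probabilistic ingredients}\label{sec:prob}

\begin{proof}[Proof of Lemma~\ref{lem:poisson}]
Partition $\R^d$ into cubes $Q$ of side $r_+$, and let $\xi_Q$ indicate that $Q$ contains a counted point. Then $\xi_Q$ is independent of the family of all $\xi_{Q'}$ with $\mathrm{dist}(Q,Q')>4r_+$. Let $N'$ be the number of counted points that have another counted point within distance $(4+2\sqrt d)r_+$. We have $0\le N-\sum\xi_Q\le N'$.

By the Chen--Stein bound \cite[Theorem 1]{AGG}, the total variation distance between $\sum\xi_Q$ and a Poisson variable with the same mean is at most
\[
C\sum_{Q,Q'}\E\xi_Q\,\E\xi_{Q'}+C\sum_{Q\ne Q'}\E(\xi_Q\xi_{Q'})\ \le\ C\,\E N\max_Q\E\xi_Q+C\,\E N',
\]
where both sums run over pairs with $\mathrm{dist}(Q,Q')\le4r_+$. The maximum tends to zero by Proposition~\ref{prop:mean}(a). It remains to show that $\E N'\to0$.

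Condition on an $L$-regular frame with center $c$ and $t(\rho)\in I_n$. Suppose that $c'\ne c$ is a counted point, with radius $\rho'$ and vertex set $Z'$, and that $a:=|c'-c|\le(4+2\sqrt d)r_+$. Then $c'$ has height at least $-\kappa$ over $\pi(c)$. As $I_n$ has bounded length, $|\rho'-\rho|\le C_0\eps\rho$ for some constant $C_0$. Fix $R>\max(20L,8C_0)$ and $\gamma>0$. We distinguish three cases.

\emph{Case 1: $a>\rho/2$.} Here $\ip{\theta_{c'}}\nu\ge-0.1$. Let $g$ be the unit vector in the direction of $\theta_{c'}+\nu$, so that $\ip g{\theta_{c'}}=\ip g\nu\ge0.67$. The point $y:=c'+0.8\rho g$ satisfies $|y-c|>1.1\rho$. The ball $B_{\rho/10}(y)$ therefore lies in $M\setminus B_\rho(c)$ and in $B_{0.9\rho}(c')$, so it contains fewer than $k$ points. Every such ball contains one of a bounded number of fixed balls of radius $\rho/20$ in $M\setminus B_\rho(c)$. Hence this case has probability $o(1)$.

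\emph{Case 2: $R\eps\rho\le a\le\rho/2$.} On $E_R$ we get $\rho'\le\rho-R\eps\rho/8<\rho-C_0\eps\rho$, which is impossible.

\emph{Case 3: $a<R\eps\rho$.} The points of $Z'$ are within $2R\eps\rho$ of $\partial B_\rho(c)$, so on $F_{R,\gamma}$ we have $Z'\subset\Sigma$. Let $q_y$, $y\in Z'$, be the barycentric coordinates of $c'$. Then $|\sum_yq_y\theta_y|\le3R\eps$. Since $|Z'|\le d$, the event $F_{R,\gamma}$ gives $q_w\le3R\eps/\gamma$ for every $w\in Z'\setminus Z$. Consequently $Z'\cap Z$ is nonempty, and the convex hull of its directions is within $O(\eps)$ of the origin. But $Z'\cap Z$ is a proper subset of $Z$, because $|Z'|=|Z|$ and $Z'\ne Z$. This contradicts \eqref{eq:zeta}.

By Proposition~\ref{prop:mean}(b) and Lemma~\ref{lem:nbhd}, $\limsup_n\E N'$ is at most a constant times $a_L+e^{-R/C}+C_R\gamma$. Let $\gamma\to0$, then $R\to\infty$, and then $L\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
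Put $r=r_-$ and $t=t_-$, and take a maximal $(r/t)$-separated subset of $M_{h_*}$. It suffices to show that the ball of radius $r(1-1/t)$ around each of its points contains $k$ sample points.

At most $Ct^dn^{1-1/d}$ of these points have $h\le r$. By \eqref{eq:vol}, each of them fails with probability at most $Ct^{k-1}e^{-t}(\log n)^{-K/C}$. There are at most $Ct^dn$ other points, and each fails with probability at most $Ct^{k-1}e^{-2t}$. For large $K$ the union bound tends to zero.

The same argument applies to $M$ with $r=r_+/2$. There $t=2\log n$, and the union bound is $O(t^{d+k-1}ne^{-t})$.
\end{proof}

\section{Discussion}

We determined when a random $k$-fold cover recovers the homology and the homotopy type of a smooth domain. The picture differs from that on the torus. Uncovered regions near the boundary are typically shallow dents, which carry no homology, so coverage is not the obstruction. The last cycles are produced by nearly flat simplices lying along the boundary. They die almost at once, even in degree $d-1$, and only one of the several types of critical points of each index contributes.

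Several cases are not covered here. For $d=2$ the interior critical points are no longer negligible, so Proposition~\ref{prop:mean} does not apply. For polytopes, faces of higher codimension enter the count. For Riemannian manifolds with boundary we expect the same thresholds, since the argument is local, but a proof would need a Morse theory for the intrinsic $k$-NN distance. The case of growing $k$ also remains open.

\appendix
\section{A Blaschke--Petkantschin formula for frames}\label{app}

Let $\Pi$ be the span of $\theta_1,\dots,\theta_j$, and let $d_\Pi\theta$ denote surface measure on its unit sphere. Normalize the invariant measure $d\Pi$ on the Grassmannian so that the linear Blaschke--Petkantschin formula \cite[Section 7.2]{SW} reads, in polar coordinates,
\[
d\theta_1\cdots d\theta_j=D^{d-j}\,d\Pi\;d_\Pi\theta_1\cdots d_\Pi\theta_j .
\]
With the same normalization, the spherical formula \cite{ENR} states that
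\[
dx_0\cdots dx_j=\rho^{dj-1}(j!\,V)^{d-j+1}\,dc\,d\rho\,d\Pi\;d_\Pi\theta_0\cdots d_\Pi\theta_j,
\]
where $V$ is the volume of the simplex $\theta_0,\dots,\theta_j$.

The center lies inside the simplex exactly when $-\theta_0$ is the radial projection of a point $v=\sum_ib_i\theta_i$ in the interior of the opposite facet. Comparing the volumes of the corresponding cones gives $d_\Pi\theta_0=D|v|^{-j}db$. The barycentric coordinate of $\theta_0$ is $|v|/(1+|v|)=D/(j!\,V)$. Substituting these two identities, we obtain
\[
dx_0\cdots dx_j=\rho^{dj-1}\,D^2(1+|v|)^{d-j+1}|v|^{-d-1}\;dc\,d\rho\,db\,d\theta,
\]
which is the change of variables used in \eqref{eq:intensity}.

\end{document}
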